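\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\sS}{\mathcal S}
\newcommand{\qq}{\mathcal Q}
\newcommand{\dist}{d_{\bb}}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}

\begin{document}
\title[Conical Schauder estimates via the heat kernel]{Schauder estimates for cone metrics with normal crossings, via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp Schauder estimate of Guo and Song, with Dini data, for the Laplacian of a flat K\"ahler metric with cone singularities along a normal crossing divisor. The heat kernel of this metric is a product, which reduces the theorem to one estimate on a two-dimensional cone. The same argument gives their estimate for the heat equation.
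\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K\"ahler metrics with cone singularities along a divisor are constructed and deformed by solving complex Monge--Amp\`ere equations, and this requires a Schauder theory for the Laplacian of a flat cone metric. For a smooth divisor, Donaldson \cite{D} obtained such a theory from an expansion of the Green function, and Chen and Wang \cite{CW} obtained its parabolic version. Other approaches are in \cite{JMR,GY}. Guo and Song \cite{GS1} adapted the method of X.-J. Wang \cite{W} to find the sharp modulus of continuity of the second derivatives when the data are only Dini continuous.

Divisors with normal crossings were treated by Guo and Song in \cite{GS2}; see \cite{dBS} for a recent application. Their proof smooths the metric, establishes second order estimates of Cheng--Yau type, and compares the solution with harmonic functions on a sequence of shrinking balls. It splits into many cases, according to the distances from the points to the strata of the divisor. A second proof of the elliptic H\"older estimate is due to de Borbon and Edwards \cite{dBE}. They classify the subquadratic harmonic functions on the model cones, bound the number of scales at which no model applies, and run a Campanato iteration. Their theorem allows weak solutions and includes further derivatives for small angles, but it concerns H\"older data with exponent below the critical one.

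The purpose of this paper is to prove the full estimate of \cite{GS2} by a direct computation. We need no smoothing of the metric, no Dirichlet problem and no iteration, and the intersections of the components of the divisor play no role.

\smallskip

Fix $1\le p\le n$ and $\bb=(\beta_1,\dots,\beta_p)\in(0,1)^p$, and set $\beta_j=1$ for $j>p$. On $\mathbb C^n$ put $r_j=|z_j|^{\beta_j}$ and $\theta_j=\arg z_j$. The model metric and operator are
\[
g_\bb=\sum_{j=1}^n\big(dr_j^2+\beta_j^2r_j^2\,d\theta_j^2\big),\qquad
\Delta_\bb=\sum_{j=1}^n\Delta_j,\qquad
\Delta_j=|z_j|^{2(1-\beta_j)}\frac{\partial^2}{\partial z_j\partial\bar z_j}.
\]
They are singular along $\sS=\{z_1\cdots z_p=0\}$. Let $\dist$ be the distance of $g_\bb$, and let $B_R=\{\sum_j r_j^2<R^2\}$ be the ball of radius $R$ about $0$. For a continuous function $f$ on $B_1$ let
\[
\omega(r)=\sup\{|f(x)-f(y)|:\ x,y\in B_1,\ \dist(x,y)<r\}.
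\]
The function $f$ is \emph{Dini continuous} when $\omega(r)/r$ is integrable on $(0,1)$.

\begin{defn}\label{def:T}
Let $D'$ stand for the derivative in any real coordinate of $\mathbb C^{n-p}$. For $j\le p$, let $N_j$ stand for either $\partial_{r_j}$ or $(\beta_jr_j)^{-1}\partial_{\theta_j}$, and put $\gamma_j=\min\{1,\beta_j^{-1}-1\}$. The operators $T$ to be estimated, and their exponents $\gamma(T)$, are
\[
\begin{array}{c|cccc}
T&D'D'&\Delta_j&N_jD'&N_jN_k\ \ (j\ne k)\\ \hline
\gamma(T)&1&1&\gamma_j&\min\{\gamma_j,\gamma_k\}.
\end{array}
\]
\end{defn}

\begin{theorem}[Guo--Song]\label{thm:ell}
Let $f$ be Dini continuous on $B_1$, and let $u\in C^0(B_1)\cap C^2(B_1\setminus\sS)$ be a bounded solution of $\Delta_\bb u=f$ on $B_1\setminus\sS$. Let $T$ be as in Definition \ref{def:T} and $\gamma=\gamma(T)$. Then for all $x\neq x'$ in $B_{1/2}\setminus\sS$, with $d=\dist(x,x')$,
\begin{equation}\label{eq:main}
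|Tu(x)-Tu(x')|\le C\Big(d^{\gamma}\|u\|_{L^\infty(B_1)}+\int_0^d\frac{\omega(r)}r\,dr+d^{\gamma}\int_d^1\frac{\omega(r)}{r^{1+\gamma}}\,dr\Big),
\end{equation}
where $C=C(n,\bb)$.
\end{theorem}

\begin{remark}
The bracket in \eqref{eq:main} can only increase when $\gamma$ is lowered. Hence for $\bb\in(1/2,1)^p$ the theorem gives the three inequalities of \cite[Theorem 1.1]{GS2}. It also contains the refinements stated in \cite[Remark 1.1]{GS2}: angles with $\beta_j\le1/2$ are allowed, and the exponent for $N_jN_k$ depends only on $\beta_j$ and $\beta_k$.
\end{remark}

For H\"older data we obtain the Schauder estimate with its explicit dependence on the exponent.

\begin{corr}\label{cor}
Suppose in addition that $\omega(r)\le Ar^\alpha$, where $0<\alpha<\gamma_*:=\min_j\gamma_j$. Then, with the H\"older norm taken with respect to $\dist$,
\[
\|Tu\|_{C^{0,\alpha}(B_{1/2}\setminus\sS)}\le C(n,\bb)\Big(\|u\|_{L^\infty(B_1)}+\frac{A}{\alpha(\gamma_*-\alpha)}\Big).
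\]
\end{corr}

For the heat equation, give $\qq=B_1\times(0,1]$ the distance $\max\{\dist(x,x'),|t-t'|^{1/2}\}$, and use this distance to define $\omega$. The next statement contains \cite[Theorem 1.3]{GS2}, with a slightly better dependence on $\hat t$.

\begin{theorem}[Guo--Song]\label{thm:par}
Let $f$ be Dini continuous on $\qq$. Let $u$ be bounded and continuous on $\qq$, and suppose that off $\sS$ it is of class $C^{2,1}$ and solves $\partial_tu=\Delta_\bb u+f$. Let $T$ and $\gamma$ be as above, or let $T=\partial_t$ and $\gamma=1$. If $0<\hat t<1$ and $(x,t),(x',t')\in(B_{1/2}\setminus\sS)\times(\hat t,1]$ are at distance $d>0$, then
\[
|Tu(x,t)-Tu(x',t')|\le\frac{C(n,\bb)}{\hat t^{1/2}}\Big(\frac{d^{\gamma}}{\hat t}\|u\|_{L^\infty(\qq)}+\int_0^d\frac{\omega(r)}r\,dr+d^{\gamma}\int_d^1\frac{\omega(r)}{r^{1+\gamma}}\,dr\Big).
\]
\end{theorem}

The proofs rest on one observation. The heat kernel of $\Delta_\bb$ is a product of heat kernels of two-dimensional cones, and on each cone factor $T$ acts as the identity, as a first derivative, or as the Laplacian of that factor, which is a time derivative. So it suffices to control the first spatial derivatives of the heat kernel of a single cone and of its time derivatives. Integration in time then gives \eqref{eq:main}, the two integrals coming from $t<d^2$ and $t>d^2$.

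The tools are not new. The Bessel series and the contour integral for the heat kernel of a cone go back to Sommerfeld and Carslaw \cite{Ca}. Both are used for $p=1$ by Chen and Wang \cite{CW}, and Donaldson \cite{D} computes his Green function from the product of a conical and a Euclidean heat kernel. These two papers are the closest to this one in method. Schauder estimates are often derived from semigroup bounds, as in \cite{L}, and products of one-dimensional kernels are used in this way for degenerate diffusions on an orthant in \cite{BP,EM}. What we add is that this route handles normal crossings and reaches the sharp Dini estimate. Apart from calculus, we quote only the interior derivative estimates for the Euclidean heat equation and the textbook formulas for Bessel functions listed in Section \ref{sec:cone}.

\section{Preliminaries}

\subsection{Notations}
The constants $C,c>0$ depend only on $n$ and $\bb$, and may change from line to line. We write $\Delta=\Delta_\bb$ and integrate against the volume form of $g_\bb$. In polar coordinates
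\[
\Delta_j=a_j\Big(\partial_{r_j}^2+\frac1{r_j}\partial_{r_j}+\frac1{\beta_j^2r_j^2}\partial_{\theta_j}^2\Big),\qquad a_j=\frac{\beta_j^2}4 .
\]
Only the positivity of the $a_j$ is used, so the proofs apply equally to the Riemannian Laplacian of $g_\bb$. With $\nabla_j$ the gradient in the $j$-th factor, put $\ip v\psi=\sum_j a_j\nabla_jv\cdot\nabla_j\psi$. Then $\Delta(v\psi)=\psi\Delta v+2\ip v\psi+v\Delta\psi$.

On a factor of angle $2\pi\beta$, the distance between $x=(r,\theta)$ and $y=(\rho,\theta-\phi)$, where $|\phi|\le\pi$, is given by
\begin{equation}\label{eq:dist}
\dist(x,y)^2=r^2+\rho^2-2r\rho\cos\beta\phi .
\end{equation}
A minimizing geodesic is a segment in a planar sector of angle $\beta|\phi|$. So $r^2$ is convex along it, and if $\beta<1$ it can meet the vertex only at an endpoint. In particular $B_1$ is convex. Cutting a geodesic into pieces shorter than $r$ gives
\begin{equation}\label{eq:subadd}
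|f(x)-f(y)|\le\big(1+\dist(x,y)/r\big)\,\omega(r)\qquad(x,y\in B_1,\ r>0).
\end{equation}
Thus $\operatorname{osc}f\le C\omega(1)\le C\omega(1/2)$. Denote the sum of the last two terms in the bracket of \eqref{eq:main} by $W_\gamma(d)$. For $0<d\le 1$ we have
\begin{equation}\label{eq:W}
W_\gamma(d)=\frac12\int_0^1\min\Big\{1,\Big(\frac d{\sqrt t}\Big)^\gamma\Big\}\,\omega(\sqrt t)\,\frac{dt}t\ \ge\ c\,d^\gamma\omega(1),
\end{equation}
where the inequality comes from the range $t\ge1/4$.

On a product of $n'$ of the factors put $G_t(x,y)=t^{-n'}e^{-c\,\dist(x,y)^2/t}$. In the coordinates $r_je^{i\theta_j}$ the metric is uniformly equivalent to the Euclidean one. Hence, for $0<t\le1$ and $U=\{y:\dist(x,y)\ge1/4\}$,
\begin{equation}\label{eq:G}
\int\Big(1+\frac{\dist(x,y)}{\sqrt t}\Big)G_t(x,y)\,dy\le C,\qquad
\sup_{y\in U}G_t(x,y)+\int_UG_t(x,y)\,dy\le Ct^2 .
\end{equation}

\begin{defn}
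Let $\kappa\ge0$ and $0<\gamma\le1$. A kernel $K_t(x,y)$ has \emph{type} $(\kappa,\gamma)$ if
\[
|K_t(x,y)|\le Ct^{-\kappa/2}G_t(x,y),\qquad
|K_t(x,y)-K_t(x',y)|\le C\Big(\frac{\dist(x,x')}{\sqrt t}\Big)^{\gamma}t^{-\kappa/2}G_t(x,y)
\]
for all $t>0$, all $y$, and all nonsingular points $x,x'$ with $\dist(x,x')\le\sqrt t$.
\end{defn}

If kernels of types $(\kappa,\gamma)$ and $(\kappa',\gamma')$ live on disjoint sets of factors, their product has type $(\kappa+\kappa',\min\{\gamma,\gamma'\})$. This follows by changing the variables of one kernel at a time.

\subsection{Integration by parts}
Let $\chi$ be the square of a smooth function of $\sum r_j^2$, with $0\le \chi\le1$, $\chi=1$ on $B_{3/4}$ and $\chi=0$ outside $B_{7/8}$. Since $\Delta\sum r_j^2$ is constant, we have $|\Delta\chi|\le C$ and $|\nabla\chi|^2\le C\chi$.

Near $\sS$ we use the usual logarithmic cut-off. Let $\sigma:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\eta_k=\prod_{j\le p}\sigma(k^{-1}\log r_j)$. This function vanishes near $\sS$, and $\eta_k\to1$ off $\sS$ as $k\to\infty$.

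\begin{lemma}\label{lem:green}
Let $v,\psi\in C^2(B_1\setminus\sS)$, and suppose that one of them vanishes outside $B_{7/8}$. Then
\[
\Big|\int_{B_1}\eta_k\,(\psi\Delta v-v\Delta\psi)\Big|\le\frac Ck\,\sup|v|\,\sup\big(|\psi|+|\nabla\psi|\big).
\]
\end{lemma}

\begin{proof}
By Green's formula on $B_1\setminus\sS$, the integral equals $\int v\,(2\ip{\eta_k}\psi+\psi\Delta\eta_k)$. The gradient and the Laplacian of the $j$-th factor of $\eta_k$ are supported in $e^{-2k}\le r_j\le e^{-k}$. There they are bounded by $C(kr_j)^{-1}$ and $C(kr_j)^{-2}$ respectively. Both bounds have integral at most $C/k$ against $r_j\,dr_j$.
\end{proof}

\section{Elliptic estimates}

We estimate the heat kernel of one cone, pass to the product, and then prove Theorem \ref{thm:ell}.

\subsection{The heat kernel of a two-dimensional cone}\label{sec:cone}
We use the following facts about the modified Bessel functions; see \cite[\S\S2.1, 3.7, 6.22]{Wat}. For $\nu\ge0$ and $s>0$,
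\begin{equation}\label{eq:bessel}
I_\nu(s)=\sum_{k\ge0}\frac{(s/2)^{\nu+2k}}{k!\,\Gamma(\nu+k+1)}=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{s\cosh\xi-\nu\xi}\,d\xi .
\end{equation}
Moreover $s^2I_\nu''+sI_\nu'=(s^2+\nu^2)I_\nu$ and $\sum_{m\in\mathbb Z}I_{|m|}(s)e^{im\phi}=e^{s\cos\phi}$.

Fix a factor, of angle $2\pi\beta$ with $0<\beta\le1$. For $x,y$ as in \eqref{eq:dist} define
\[
h_t(x,y)=\frac{e^{-(r^2+\rho^2)/4t}}{4\pi\beta t}\,E\Big(\frac{r\rho}{2t},\phi\Big),\qquad
E(s,\phi)=\sum_{m\in\mathbb Z}I_{|m|/\beta}(s)\,e^{im\phi}.
\]
By \eqref{eq:bessel},
\begin{equation}\label{eq:series}
E(s,\phi)=\sum_{m\in\mathbb Z,\ k\ge0}c_{m,k}\,s^{\lambda}e^{im\phi},\qquad
\lambda=\frac{|m|}\beta+2k,\qquad 0<c_{m,k}\le\frac1{k!\,|m|!}.
\end{equation}
This series converges absolutely for all $s\ge0$, and it can be differentiated termwise for $s>0$.

The kernel $h_t$ is real and symmetric. By Bessel's equation, each of its Fourier modes solves
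\[
\partial_th=\big(\partial_r^2+r^{-1}\partial_r+(\beta r)^{-2}\partial_\theta^2\big)h\qquad(r>0),
\]
and hence so does $h$. Only the mode $m=0$ contributes to $\int h_t(x,y)\,dy$, where $dy=\beta\rho\,d\rho\,d\phi$, so this integral does not depend on $\beta$. For $\beta=1$ we have the Euclidean heat kernel. Therefore $\int h_t(x,y)\,dy=1$.

The next bound is classical. We include the proof, which is the contour argument of Sommerfeld and Carslaw.

\begin{lemma}\label{lem:gauss}
For $s\ge0$ and $|\phi|\le\pi$ we have $|E(s,\phi)|\le C(1+e^{s\cos\beta\phi})$. Consequently $|h_t|\le CG_t$.
\end{lemma}

\begin{proof}
For $s\le1$ we have $|E(s,\phi)|\le E(1,0)$, so let $s\ge1$. Put $\phi_k=\beta(\phi+2\pi k)$ for $k\in\mathbb Z$. At most $C$ of the numbers $\pm\phi_k$ lie in $[0,2\pi]$, so we can choose $b\in[2\pi/3,\pi]$ at distance at least $c$ from all of them. Note that
\begin{equation}\label{eq:decay}
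|e^{s\cosh\xi}|\le e^{-\frac12\cosh(\operatorname{Re}\xi)}\qquad\text{if }2\pi/3\le|\operatorname{Im}\xi|\le\pi .
\end{equation}
So the path in \eqref{eq:bessel} can be taken to be the polygonal path $\mathcal C$ through $\infty-ib$, $1-ib$, $1+ib$, $\infty+ib$. Summing two geometric series on $\mathcal C$ gives
\[
E(s,\phi)=\frac1{2\pi i}\int_{\mathcal C}\Phi(\xi)\,d\xi,\qquad
\Phi(\xi)=\frac{e^{s\cosh\xi}}2\Big(\coth\frac{\xi-i\beta\phi}{2\beta}+\coth\frac{\xi+i\beta\phi}{2\beta}\Big).
\]
The two summands of $\Phi$ have simple poles at $i\phi_k$ and at $-i\phi_k$ respectively, with residues $\beta e^{s\cos\phi_k}$. By \eqref{eq:decay} and the choice of $b$, the integral of $|\Phi|$ over the lines $\operatorname{Im}\xi=\pm b$ is at most $C$.

Let $R$ be the rectangle with corners $\pm1\pm ib$. Since $\Phi$ is odd, the two vertical sides contribute equally to $\oint_{\partial R}\Phi\,d\xi$. Hence
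\[
E(s,\phi)=\frac1{4\pi i}\oint_{\partial R}\Phi\,d\xi+O(1)=\beta\sum_{|\phi_k|<b}e^{s\cos\phi_k}+O(1).
\]
The sum has at most $C$ terms, and in each of them $\beta|\phi|\le|\phi_k|<\pi$. This proves the first claim. The second follows from \eqref{eq:dist} and $\dist(x,y)^2\le2(r^2+\rho^2)$.
\end{proof}

The exponents in Theorem \ref{thm:ell} come from the following lemma.

\begin{lemma}\label{lem:cone}
Let $\beta<1$ and $\gamma=\min\{1,\beta^{-1}-1\}$, and let $N$ be $\partial_r$ or $(\beta r)^{-1}\partial_\theta$, acting on $x$. For $l=0,1,2$, the kernel $\partial_t^lh_t$ has type $(2l,1)$, and $N\partial_t^lh_t$ has type $(2l+1,\gamma)$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Fix $y$, and put $v=\partial_t^lh_t(\cdot,y)|_{t=1}$ and $\bar r=\min\{r,1\}$. We claim that
\begin{equation}\label{eq:claim}
|v|+\bar r^{-\gamma}|Nv|+\bar r^{1-\gamma}|\nabla(Nv)|\le Ce^{-c\,\dist(x,y)^2}\qquad\text{at }x=(r,\theta),\ r>0.
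\end{equation}

If $r\ge1$, the disc $V$ of radius $\beta/2$ about $x$ is Euclidean. The interior estimates for the Euclidean heat equation \cite[\S2.3.3]{Ev} bound each derivative of $h$ at $(x,1)$ by a constant times $\sup_{V\times[1/2,1]}|h|$. The vector field $N$ and its first derivatives are bounded on $V$. So \eqref{eq:claim} follows from Lemma \ref{lem:gauss}.

If $r\le1$, we use \eqref{eq:series} to write
\[
v=e^{-\rho^2/4}\sum_{m,k}c_{m,k}\,(\rho/2)^\lambda\,v_{m,k},\qquad
v_{m,k}=r^\lambda e^{im\phi}\,q(\lambda,r^2,\rho^2)\,e^{-r^2/4},
\]
where $q$ is a polynomial depending only on $l$ and $\beta$. The term $v_{0,0}$ is a smooth function of $r^2$. In every other term $\lambda\ge\min\{2,1/\beta\}=1+\gamma$ and $|m|\le\lambda$. So in all cases
\[
|v_{m,k}|+r^{-\gamma}|Nv_{m,k}|+r^{1-\gamma}|\nabla(Nv_{m,k})|\le C(1+\lambda)^C(1+\rho)^C\le C\,2^\lambda e^{\rho}.
\]
The $c_{m,k}$ are positive, so the left side of \eqref{eq:claim} is at most $Ce^{\rho-\rho^2/4}E(\rho,0)$. By Lemma \ref{lem:gauss} this is at most $Ce^{2\rho-\rho^2/4}$. As $\dist(x,y)\le1+\rho$, the claim follows.

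Now let $\delta=\dist(x,x')\le1$ and join $x$ to $x'$ by a minimizing geodesic. Along it the right side of \eqref{eq:claim} is at most $CG_1(x,y)$, after decreasing $c$. Integrating $\nabla v$ gives $|v(x)-v(x')|\le C\delta\,G_1(x,y)$. It remains to show that
\[
|Nv(x)-Nv(x')|\le C\delta^\gamma G_1(x,y).
\]
If $r(x)\le2\delta$, then $r(x')\le3\delta$, and \eqref{eq:claim} bounds the two terms separately. Otherwise $\bar r\ge\delta$ along the geodesic, and we integrate the bound $|\nabla(Nv)|\le C\delta^{\gamma-1}G_1(x,y)$.
\end{proof}

\subsection{The heat kernel of the product}
Let $h^{(j)}$ be the kernel of the $j$-th factor, and set
\[
H_t(x,y)=\prod_{j=1}^nh^{(j)}_{a_jt}(x_j,y_j),\qquad P_tv(x)=\int H_t(x,y)\,v(y)\,dy .
\]
Then $H_t$ is symmetric, $\partial_tH_t=\Delta H_t$ off $\sS$, $|H_t|\le CG_t$ and $P_t1=1$. By the last two facts and \eqref{eq:G}, $P_tv\to v$ uniformly as $t\to0$ if $v$ is continuous with compact support. Off $\sS$, the interior estimates give locally uniform Gaussian bounds for all derivatives of $H$ in $(x,t)$. So for $v$ bounded or integrable we may differentiate $P_tv$ under the integral sign there.

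\begin{prop}\label{prop:kernel}
Let $T$ be as in Definition \ref{def:T}, acting on $x\notin\sS$. Then $TH_t$ has type $(2,\gamma(T))$, and
\[
\int TH_t(x,y)\,dy=0,\qquad|\nabla H_t|\le Ct^{-1/2}G_t,\qquad|\partial_tTH_t|\le Ct^{-2}G_t .
\]
\end{prop}

\begin{proof}
The kernel $TH_t$ is again a product over the factors. For $j\le p$ its $j$-th factor is, up to a constant, $h^{(j)}$, $\partial_th^{(j)}$ or $N_jh^{(j)}$, evaluated at time $a_jt$. By Lemma \ref{lem:cone} these have types $(0,1)$, $(2,1)$ and $(1,\gamma_j)$. For $j>p$ the factor is a spatial derivative of some order $\kappa\le2$ of the Euclidean heat kernel, which has type $(\kappa,1)$. The orders add up to $2$ and the least exponent is $\gamma(T)$, so $TH_t$ has type $(2,\gamma(T))$. The two inequalities follow in the same way, the second by the Leibniz rule. The identity is $TP_t1=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ell}}\label{sec:proof}
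Put $M=\|u\|_{L^\infty(B_1)}+\omega(1)$.

\smallskip
\noindent\textbf{Step 1: localization.}
Lemma \ref{lem:green} with $(v,\psi)=(u,\chi)$ gives $\int\chi f=\int u\Delta\chi$. Since $\operatorname{osc}f\le C\omega(1)$, it follows that $|f|\le CM$. Next take $(v,\psi)=(u^2,\chi)$. As $\Delta u^2=2\ip uu+2uf$, Fatou's lemma gives $\int\chi|\nabla u|^2\le CM^2$. Set
\[
w=\chi u,\qquad F=\Delta w=\chi f+u\Delta\chi+2\ip\chi u,
\]
both extended by zero. Then
\begin{equation}\label{eq:F}
F=f\ \text{ on }B_{3/4}\setminus\sS,\qquad\|F\|_{L^1}\le CM .
\end{equation}
Finally take $(v,\psi)=(w,H_t(x,\cdot))$. Here $\psi$, $\nabla\psi$ and $\Delta\psi$ are bounded, by Proposition \ref{prop:kernel} and the symmetry of $H_t$. We get $\partial_tP_tw=\int w\Delta\psi=P_tF$. Therefore, off $\sS$,
\begin{equation}\label{eq:eps}
TP_\varepsilon w=TP_1w-\int_\varepsilon^1TP_tF\,dt\qquad(0<\varepsilon<1).
\end{equation}

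\smallskip
\noindent\textbf{Step 2: the integrand.}
Let $x,x'\in B_{1/2}\setminus\sS$, $d=\dist(x,x')<1$ and $0<t\le1$. We have
\begin{equation}\label{eq:avg}
\int G_t(x,y)\,|F(y)-f(x)|\,dy\le C\,\Omega(t),\qquad\Omega(t):=\omega(\sqrt t)+Mt^2 .
\end{equation}
Indeed, on $B_{3/4}$ we use \eqref{eq:subadd} with $r=\sqrt t$ and the first bound in \eqref{eq:G}. Outside $B_{3/4}$ we have $\dist(x,y)\ge1/4$, and we use \eqref{eq:F}, $|f(x)|\le CM$ and the second bound in \eqref{eq:G}.

Both $TH_t(x,\cdot)$ and $TH_t(x',\cdot)$ have integral zero. So we may replace $F$ by $F-f(x)$ in both $TP_tF(x)$ and $TP_tF(x')$. Since $TH_t$ has type $(2,\gamma)$, \eqref{eq:avg} gives
\begin{align}
|TP_tF(x)|&\le C\,\frac{\Omega(t)}t&&\text{for }0<t\le1,\label{eq:small}\\
|TP_tF(x)-TP_tF(x')|&\le C\Big(\frac d{\sqrt t}\Big)^\gamma\frac{\Omega(t)}t&&\text{for }d^2\le t\le1.\label{eq:large}
\end{align}
The type of $TH_1$ also gives $|TP_1w(x)|\le CM$ and $|TP_1w(x)-TP_1w(x')|\le CMd^\gamma$.

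\smallskip
\noindent\textbf{Step 3: integration in time.}
By \eqref{eq:small} and the Dini condition, the right side of \eqref{eq:eps} converges uniformly on $B_{1/2}\setminus\sS$ as $\varepsilon\to0$. The left side converges there to $Tu$ in the sense of distributions, because $P_\varepsilon w\to w$ uniformly. Both limits are continuous, so
\begin{equation}\label{eq:rep}
Tu=TP_1w-\int_0^1TP_tF\,dt\qquad\text{on }B_{1/2}\setminus\sS .
\end{equation}
Use \eqref{eq:small} at $x$ and at $x'$ for $t<d^2$, and use \eqref{eq:large} for $t\ge d^2$. We obtain
\[
|Tu(x)-Tu(x')|\le CMd^\gamma+C\int_0^1\min\Big\{1,\Big(\frac d{\sqrt t}\Big)^\gamma\Big\}\,\Omega(t)\,\frac{dt}t\le C\big(Md^\gamma+W_\gamma(d)\big).
\]
By \eqref{eq:W}, $Md^\gamma\le d^\gamma\|u\|_{L^\infty(B_1)}+CW_\gamma(d)$. This proves \eqref{eq:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq:rep} and \eqref{eq:small}, $|Tu|\le C(\|u\|_{L^\infty(B_1)}+A/\alpha)$. For the seminorm, insert
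$W_\gamma(d)\le Ad^\alpha\big(\alpha^{-1}+(\gamma_*-\alpha)^{-1}\big)$ in \eqref{eq:main}.
\end{proof}

\section{Parabolic estimates}

We prove Theorem \ref{thm:par} in the same three steps, with Duhamel's formula in place of \eqref{eq:eps}. Subdividing in space and in time gives
\begin{equation}\label{eq:psub}
|f(x,t)-f(y,s)|\le\big(2+\dist(x,y)/r+|t-s|/r^2\big)\,\omega(r).
\end{equation}
So $\operatorname{osc}f\le C\omega(1)$ and \eqref{eq:W} remain valid. Put $M=\hat t^{-1}\|u\|_{L^\infty(\qq)}+\omega(1)$, and write $F_s=F(\cdot,s)$ for a function $F$ of space and time.

\smallskip
\noindent\textbf{Step 1: localization.}
Integrating Lemma \ref{lem:green} in time gives, for $0<t_0<t_1\le1$ and each pair $(v,\psi)$ used below,
\[
\lim_{k\to\infty}\int_{t_0}^{t_1}\!\!\int\eta_k\big(\psi\,(\partial_s-\Delta)v+v\,(\partial_s+\Delta)\psi\big)\,dy\,ds=\Big[\int v\psi\,dy\Big]_{s=t_0}^{s=t_1}.
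\]
As before, the pair $(u,\chi)$ on $[1/2,1]$ gives $|f|\le CM$, and the pair $(u^2,\chi)$ gives $\int_{\hat t/4}^1\int\chi|\nabla u|^2\le CM^2$.

Let $\zeta(s)\in[0,1]$ be smooth, equal to $0$ for $s\le\hat t/4$ and to $1$ for $s\ge\hat t/2$, with $|\zeta'|\le C/\hat t$. Put $w=\zeta\chi u$. Then $F:=(\partial_s-\Delta)w=F^{(1)}+F^{(2)}$, where
\[
F^{(1)}=\zeta\chi f+\zeta'\chi u-\zeta u\Delta\chi,\qquad F^{(2)}=-2\zeta\ip\chi u .
\]
We have $|F^{(1)}|\le CM$, and $F^{(1)}=f$ on $B_{3/4}\times[\hat t/2,1]$. The function $F^{(2)}_s$ vanishes on $B_{3/4}$, and $\mu(s)=\|F_s^{(2)}\|_{L^1}$ satisfies $\int_0^1\mu\le CM$. For $t>\hat t$ and small $\varepsilon>0$, the pair $(w,H_{t-s}(x,\cdot))$ on $[\hat t/4,t-\varepsilon]$ gives
\begin{equation}\label{eq:duhamel}
P_\varepsilon w_{t-\varepsilon}=\int_0^{t-\varepsilon}P_{t-s}F_s\,ds .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the integrand.}
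Let $T$ be as in Definition \ref{def:T}, let $(x,t)$ be as in the theorem, and let $0<s<t$ and $\tau=t-s$. Then
\[
\int G_\tau(x,y)\,|F_s(y)-f(x,t)|\,dy\le C\,\Omega_t(\tau),\qquad
\Omega_t(\tau):=\omega(\sqrt\tau)+M\min\{1,\tau/\hat t\,\}+\tau^2\mu(t-\tau).
\]
Indeed, $F^{(2)}$ contributes the last term, by \eqref{eq:G}. For $F^{(1)}-f(x,t)$ we argue as in \eqref{eq:avg}, using \eqref{eq:psub}, if $\tau\le\hat t/2$. If $\tau>\hat t/2$ we use the bound $CM$. As in \eqref{eq:small}, it follows that
\begin{equation}\label{eq:psmall}
|TP_\tau F_s(x)|\le C\,\Omega_t(\tau)/\tau .
\end{equation}

Now let $(x',t')$ be the second point, labelled so that $t'\le t$, and suppose that $\tau\ge2d^2$. Then $\tau'=t'-s$ lies in $[\tau/2,\tau]$, and $d\le\sqrt{\tau'}$. Changing first the time and then the point, we get from Proposition \ref{prop:kernel}
\[
|TH_\tau(x,y)-TH_{\tau'}(x',y)|\le C\Big(\frac{d^2}\tau+\Big(\frac d{\sqrt\tau}\Big)^\gamma\Big)\frac{G_\tau(x,y)}\tau .
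\]
Both kernels have integral zero, so
\begin{equation}\label{eq:plarge}
|TP_\tau F_s(x)-TP_{\tau'}F_s(x')|\le C\Big(\frac d{\sqrt\tau}\Big)^\gamma\frac{\Omega_t(\tau)}\tau .
\end{equation}

\smallskip
\noindent\textbf{Step 3: integration in time.}
As $\varepsilon\to0$, the left side of \eqref{eq:duhamel} tends to $w_t$ uniformly, because $w$ is uniformly continuous. By \eqref{eq:psmall}, the argument for \eqref{eq:rep} gives
\[
Tu(x,t)=\int_0^tTP_{t-s}F_s(x)\,ds,
\]
and likewise at $(x',t')$. Use \eqref{eq:psmall} at each of the two points for $s>t-2d^2$, and use \eqref{eq:plarge} for the remaining $s$. With $\mu(s)=0$ for $s\le0$, we obtain
\begin{align*}
|Tu(x,t)-Tu(x',t')|&\le C\int_0^1\min\Big\{1,\Big(\frac d{\sqrt\tau}\Big)^\gamma\Big\}\big(\Omega_t(\tau)+\Omega_{t'}(\tau)\big)\frac{d\tau}\tau\\
&\le C\big(W_\gamma(d)+\hat t^{-\gamma/2}Md^\gamma\big).
\end{align*}
Since $\gamma\le1$, the stated estimate follows from \eqref{eq:W} and the definition of $M$.

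Finally, $\partial_tu=\sum_j\Delta_ju+f$, and \eqref{eq:psub} gives $|f(x,t)-f(x',t')|\le C\omega(d/2)\le CW_1(d)$. This settles the case $T=\partial_t$.\qed

\end{document}
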